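\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Most divergent secular terms and reduced equations\\ for an arbitrary linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the matrix $M$ in $\dot u=Mu+\varepsilon f(u)$ is diagonalizable, the first-order reduced equation is known to sum the most divergent secular terms of the naive expansion. We show that this can fail in the presence of Jordan blocks, and we prove a statement which replaces it for every $M$ and every polynomial $f$. The power of $t$ at order $\varepsilon^\nu$ is at most $\rho\nu+{\rm const}$, where $\rho$ is a rational number given by a finite linear program in the resonances and the sizes of the Jordan blocks. The terms which reach the bound are summed exactly by a finite part of the reduced equation, in general of higher than first order. The exponent $\rho$ is attained for every $M$ and almost every perturbation of given degree. For real $M$ with purely imaginary spectrum, the sum is also shown to approximate the exact solution for times of order $\varepsilon^{-1/\rho}$.
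\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}
\dot u=Mu+\varepsilon f(u),\qquad u(0)=a\in\mathbb{C}^n,
\label{system}
\end{equation}
where $M$ is any constant matrix and $f$ is a polynomial map of degree at most $d$, with $d\ge2$. Solving it order by order in $\varepsilon$ gives the naive expansion
\begin{equation}
u(t;\varepsilon)=\sum_{\nu=0}^\infty\varepsilon^\nu u^{(\nu)}(t).
\label{naive}
\end{equation}
Each $u^{(\nu)}$ is a finite sum of terms proportional to $t^l{\rm e}^{\mu t}$. We write $\deg u^{(\nu)}$ for the largest $l$ which occurs. Singular perturbation methods, such as the renormalization group and normal form methods \cite{CGO,Nayfeh,Murdock}, absorb these secular terms into the solution of a reduced equation.

Iwasa \cite{Iwasa} asked which terms are summed in this way. He proved that, for diagonalizable $M$, the first-order reduced equation sums exactly the terms proportional to $(\varepsilon t)^\nu$, and he left the role of higher orders as a question. The equivalence of the various methods, with error estimates, is treated in \cite{DeVille,Chiba}. Kuniba \cite{Kuniba} and Kuniba and Motohashi \cite{KM} found a functional relation for the secular coefficients, which shows that the reduced equation of infinite order reproduces the whole formal expansion. The latter work covers diagonal matrices and single Jordan blocks with eigenvalues in ${\rm i}\mathbb{Z}$, as well as scalar equations of higher order. Reduction with a Jordan block had been carried out earlier in \cite{EFK}.

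Jordan blocks are known to produce fractional time scales. For linear $f$ this is Lidskii's perturbation theory of eigenvalues \cite{Lidskii}, which has a min-plus formulation \cite{ABG}. Examples for differential equations are reviewed in \cite{Verhulst}. To our knowledge, however, neither the growth of $\deg u^{(\nu)}$ nor the sum of the most divergent terms has been determined for nonlinear $f$ and general $M$. The difficulty is that the unperturbed solution already grows like a power of $t$. Resonances of high order, and even nonresonant terms, can then be as divergent as first-order resonances, or more so.

Let $\lambda_1,\ldots,\lambda_r$ be the distinct eigenvalues of $M$, let $m_j$ be the size of the largest Jordan block of $\lambda_j$, and put $m:=\max_jm_j$.

\medskip\noindent
{\it Main result: Let $\rho$ and $x_1,\ldots,x_r$ be the rational numbers determined from $M$ and $d$ by the linear program (\ref{LP}), and put $X:=\max_jx_j$.

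(i) For all $f$ and $a$, every term $\varepsilon^\nu t^l{\rm e}^{\mu t}$ of the naive expansion satisfies $l\le\rho\nu+X$. If $\mu=\lambda_j$, it satisfies $l\le\rho\nu+x_j$.

(ii) The terms with $\mu=\lambda_j$ and $l=\rho\nu+x_j$ sum exactly to ${\rm e}^{\lambda_jt}U_j(t)$, where $U$ solves the finite polynomial system (\ref{principal}). The most divergent terms of the other harmonics are explicit functions of $U$. Any prescribed number of lower layers of terms is summed by an explicit finite truncation of the reduced equation.

(iii) For every $M$ and $d$, and for almost all $(f,a)$, no $U_j$ vanishes identically and
\begin{equation}
\limsup_{\nu\to\infty}\frac{\deg u^{(\nu)}}{\nu}=\rho.
\label{limsup}
\end{equation}

(iv) If $M$ is real with purely imaginary spectrum, then $\sum_j{\rm e}^{\lambda_jt}U_j(t)$ is the leading asymptotics of the exact solution on the time scale $\varepsilon^{-1/\rho}$.}
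\medskip

For diagonalizable $M$ we shall find $\rho=1$ and $x_j=0$, and the first statement of (ii) becomes the theorem of \cite{Iwasa}. Since $d$ plays no role in that case, it holds coefficient by coefficient for power series $f$. With Jordan blocks a bound on the degree cannot be avoided: for $\ddot w=\varepsilon F(w)$ with a nonpolynomial power series $F$, arbitrarily high powers of $t$ occur already at first order.

The exponents are constructed in section II. Statements (i) and (ii) are proved in section III, (iii) in section IV, and (iv) in section V. Section VI gives a system whose first-order reduced equation misses some of the most divergent terms. We use the classical Poincar\'e--Dulac normal form, and the idea of truncating an equation according to weights is also classical \cite{Bruno,Murdock}. Our contribution is to find the weights for arbitrary $M$, to identify the terms which are summed, and to prove that no cancellation lowers the exponent.

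\section{A method to determine the exponent}

Let $E_j$ be the generalized eigenspace of $\lambda_j$ and $\Pi_j$ the spectral projection onto it. Let $N$ be the nilpotent part of $M$. On $E_j$ we have $M=\lambda_j+N$ and $N^{m_j}=0\ne N^{m_j-1}$.

At order $\varepsilon^k$, perturbation theory produces polynomials of degree at most $1+k(d-1)$. We label the part which is homogeneous of degree $p_j$ in the $E_j$ component, for each $j$, by $p=(p_0,p_1,\ldots,p_r)\in\mathbb{Z}_{\ge0}^{r+1}$. The extra entry $p_0$ is chosen so that
\begin{equation}
|p|:=p_0+p_1+\cdots+p_r=1+k(d-1).
\end{equation}
We call $p$ an index of order $k(p):=k$. Indices are compared componentwise, and $\bm1_j$ denotes the $j$th unit vector. We write $p\cdot\lambda:=\sum_{j\ge1}p_j\lambda_j$, and similarly for other vectors with $r$ components.

An index of order at least one is a {\it resonance} with target $i$, written $p\to i$, if $p\cdot\lambda=\lambda_i$. It is {\it minimal} if no other resonance, with any target, lies below it. By Dickson's lemma, a subset of $\mathbb{Z}_{\ge0}^{r+1}$ has finitely many minimal elements. We denote by $k_*$ the largest order of a minimal resonance.

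Consider the following inequalities for real $\rho,x_1,\ldots,x_r$:
\begin{equation}
\begin{split}
&x_j\ge m_j-1,\qquad \rho\ge(d-1)x_j\qquad(j=1,\ldots,r),\\
&s(p):=x_i-m_i+\rho k(p)-p\cdot x\ \ge\ 0\qquad\mbox{for all }p\to i.
\end{split}
\label{LP}
\end{equation}

{\bf Proposition 1.}\ \ {\it It suffices to impose (\ref{LP}) for the minimal resonances. There is a least $\rho$ for which (\ref{LP}) has a solution, and for this $\rho$ there is a componentwise least solution $x$. These numbers are rational, and $m\le\rho\le d(m-1)+1$.

Fix these values, and call a resonance critical if $s(p)=0$. Then the following hold.

(a) Critical resonances are minimal. Every resonance satisfies $k(p)\le k_*(1+s(p))$.

(b) If $p\to i$ is critical and $p_i\ge1$, then $m_i=m$.

(c) The eigenvalues can be numbered so that, for each $i$, either $x_i=m_i-1$ or there is a critical $p\to i$ with $p_j=0$ for all $j\ge i$.

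(d) If $\rho>(d-1)X$, there is a nonempty set $\mathcal{C}\subset\{1,\ldots,r\}$ such that each $i\in\mathcal{C}$ is the target of a critical $p$ with $p_j\ge1$ for some $j\in\mathcal{C}$.}

{\bf Proof.}\ \ Let $p\to i$ and $p'\to i'$ with $p'\le p$ and $p'\ne p$. Then $p'':=p-p'+\bm1_{i'}$ is a resonance with target $i$ and order $k(p)-k(p')$. For any $\rho$ and $x$,
\begin{equation}
s(p)=s(p')+s(p'')+m_{i'}.
\label{split}
\end{equation}
By induction on the order, the inequalities for minimal resonances imply all the others. Thus (\ref{LP}) is a finite system with integer coefficients.

The choice $x_j=m-1$, $\rho=d(m-1)+1$ gives $s(p)\ge k(p)m-m_i\ge0$, so it is a solution. The resonance $\bm1_i+(d-1)\bm1_0$ forces $\rho\ge m_i$. Hence the least $\rho$ exists, is rational, and lies in the stated range. For fixed $\rho$, the componentwise minimum of two solutions is a solution. A minimizer of $\sum_jx_j$ is therefore the least solution. It is unique, and hence rational.

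(a) Both assertions follow from (\ref{split}) and $m_{i'}\ge1$, the second by induction on the order.

(b) Choose $j$ with $m_j=m$. Then $p-\bm1_i+\bm1_j$ is a resonance with target $j$, and its value of $s$ is $m_i-m$. This must be nonnegative.

(c) Start with the set $J$ of all $j$ with $x_j=m_j-1$. Adjoin $i$ to $J$ whenever there is a critical $p\to i$ supported in $J\cup\{0\}$, and number the eigenvalues in order of appearance. Suppose that the process stops before all of them are reached. Lower every $x_j$ with $j\notin J$ by a small $\theta>0$. If $p\to i\in J$, then $s(p)$ does not decrease. If $p\to i\notin J$ is critical, then $p$ has a positive entry outside $J\cup\{0\}$, so again $s(p)$ does not decrease. The finitely many other inequalities are either strict or improved. This contradicts the minimality of $x$.

(d) Draw an arrow from $j\ge1$ to $i$ if some critical $p\to i$ has $p_j\ge1$. The vertices of a directed cycle, loops included, form a set $\mathcal{C}$ as required. If there is no cycle, we can choose $\zeta_i\ge0$ recursively so that $\zeta_i\ge k(p)+p\cdot\zeta$ for all critical $p\to i$. Since $\rho>(d-1)X$, the pair $(\rho-\theta,x+\theta\zeta)$ then solves (\ref{LP}) for small $\theta>0$. This contradicts the minimality of $\rho$. $\Box$

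From now on $\rho$ and $x$ have these values. If $m=1$, then $\rho=1$, $x=0$ and $s(p)=k(p)-1$, so the critical resonances are those of first order.

\section{The solution of reduced equations}

We first recall the normal form, keeping track of degrees. There are formal series
\begin{equation}
h(y)=y+\sum_{k(p)\ge1}\varepsilon^{k(p)}h_p(y),\qquad
g(y)=\sum_i\sum_{p\to i}\varepsilon^{k(p)}g_p(y),
\end{equation}
which satisfy
\begin{equation}
Dh(y)\,[My+g(y)]=Mh(y)+\varepsilon f(h(y)).
\label{conj}
\end{equation}
Here $h_p$ and $g_p$ are polynomials homogeneous of degree $p_j$ in $\Pi_jy$, and $g_p$ takes values in $E_i$ when $p\to i$.

Indeed, at order $\varepsilon^k$, Eq.~(\ref{conj}) prescribes $Dh_p(y)My-Mh_p(y)+g_p(y)$ in terms of lower orders, and the prescribed polynomials have degree at most $1+k(d-1)$ by induction. On maps of index $p$ with values in $E_i$, the operator $h_p\mapsto Dh_p\,My-Mh_p$ equals $p\cdot\lambda-\lambda_i$ plus a nilpotent operator. We invert it if $p\cdot\lambda\ne\lambda_i$. Otherwise we assign the prescribed term to $g_p$.

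Put $y=\sum_j{\rm e}^{\lambda_jt}Y_j$ and $Y=\sum_jY_j$, with $Y_j\in E_j$. Then $\dot y=My+g(y)$ becomes the reduced equation to all orders,
\begin{equation}
\dot Y_i=NY_i+\sum_{p\to i}\varepsilon^{k(p)}g_p(Y),\qquad Y(0)=h^{-1}(a)=a+O(\varepsilon).
\label{reduced}
\end{equation}
The formal solution of (\ref{system}) is unique, so the naive expansion is
\begin{equation}
u=\sum_p\varepsilon^{k(p)}{\rm e}^{(p\cdot\lambda)t}h_p(Y(t)).
\label{recon}
\end{equation}
This sum includes the indices $\bm1_1,\ldots,\bm1_r$ of order zero, with $h_{\bm1_j}(Y):=Y_j$.

For each harmonic $\mu$ in (\ref{recon}), define
\begin{equation}
x(\mu):=\max\{\,p\cdot x-\rho k(p)\ :\ p\cdot\lambda=\mu\,\},
\label{xmu}
\end{equation}
where $p$ runs over the indices of that sum. These numbers have a common denominator, and they are at most $X$ because $\rho\ge(d-1)X$. So the maximum exists and $x(\mu)\le X$. For $p\to i$ we have $p\cdot x-\rho k(p)\le x_i-m_i$. Hence $x(\lambda_i)=x_i$, and this maximum is attained only at $p=\bm1_i$.

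We call $l-\rho\nu$ the {\it weight} of a term $\varepsilon^\nu t^l{\rm e}^{\mu t}$. Weights add under multiplication. Put $\chi_i=1$ if $x_i=m_i-1$, and $\chi_i=0$ otherwise.

{\bf Proposition 2.}\ \ {\it Let $U=\sum_iU_i$, with $U_i\in E_i$, be the solution of
\begin{equation}
\frac{d^{m_i}U_i}{dt^{m_i}}=\sum_{\substack{p\to i\\ s(p)=0}}\varepsilon^{k(p)}N^{m_i-1}g_p(U),
\label{principal}
\end{equation}
whose derivatives at $t=0$ of order less than $m_i-1$ vanish, and whose derivative of order $m_i-1$ at $t=0$ is $\chi_iN^{m_i-1}\Pi_ia$. Then every term of the naive expansion with harmonic $\mu$ has weight at most $x(\mu)$. The terms of weight exactly $x(\mu)$ sum to
\begin{equation}
{\rm e}^{\mu t}\sum_p\varepsilon^{k(p)}h_p(U(t)),
\label{top}
\end{equation}
where $p$ runs over the maximizers in (\ref{xmu}). For $\mu=\lambda_i$ this sum is ${\rm e}^{\lambda_it}U_i(t)$.}

{\bf Proof.}\ \ Write (\ref{reduced}) as
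\begin{equation}
Y_i(t)={\rm e}^{Nt}Y_i(0)+\sum_{p\to i}\varepsilon^{k(p)}\int_0^t{\rm e}^{N(t-t')}g_p(Y(t'))\,dt'.
\label{volterra}
\end{equation}
On $E_i$, ${\rm e}^{Nt}$ is a polynomial of degree $m_i-1$. We show by induction on the order in $\varepsilon$ that all terms of $Y_i$ have weight at most $x_i$. The first term of (\ref{volterra}) has weight at most $m_i-1\le x_i$. The integral belonging to $p$ involves only lower orders of $Y$, so it contributes terms of weight at most
\begin{equation}
p\cdot x-\rho k(p)+m_i=x_i-s(p)\le x_i.
\label{count}
\end{equation}
This completes the induction.

The weight $x_i$ is reached in (\ref{count}) only if $p$ is critical, the highest power of $t-t'$ is taken in the kernel, and each factor $Y_j$ is replaced by its part of weight $x_j$. In the first term of (\ref{volterra}) it is reached only if $\chi_i=1$, and only at order $\varepsilon^0$. Therefore the parts $U_i$ of $Y_i$ of weight $x_i$ obey the closed system
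\begin{equation}
U_i(t)=\chi_i\frac{t^{m_i-1}}{(m_i-1)!}N^{m_i-1}\Pi_ia
+\sum_{\substack{p\to i\\ s(p)=0}}\varepsilon^{k(p)}\int_0^t\frac{(t-t')^{m_i-1}}{(m_i-1)!}N^{m_i-1}g_p(U(t'))\,dt'.
\label{pvolterra}
\end{equation}
This is (\ref{principal}) with its initial conditions. Finally, the term $p$ of (\ref{recon}) has weight at most $p\cdot x-\rho k(p)$, and its part of exactly that weight is obtained by replacing $Y$ with $U$. $\Box$

We call (\ref{principal}) the {\it principal equation}. Its right-hand side is a polynomial by Proposition 1(a). For diagonalizable $M$ it is the first-order reduced equation.

{\bf Corollary.}\ \ {\it Let $\kappa\ge0$. Let $\tilde Y$ solve (\ref{reduced}), with the same initial value, after any set of resonances with $s(p)>\kappa$ has been deleted. Then (\ref{recon}), with $\tilde Y$ in place of $Y$, reproduces exactly all terms of the naive expansion with
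\begin{equation}
l\ge\rho\nu+x(\mu)-\kappa.
\end{equation}
In particular, it is enough to keep the orders $k\le k_*(1+\kappa)$ in the reduced equation.}

{\bf Proof.}\ \ As before, $\tilde Y_i$ has weight at most $x_i$. Subtract the integral equations for $Y$ and $\tilde Y$. By (\ref{count}), a deleted resonance contributes only weights below $x_i-\kappa$. For a retained one, every term of $g_p(Y)-g_p(\tilde Y)$ contains a factor $Y_j-\tilde Y_j$. Induction on the order in $\varepsilon$ shows that $Y_i-\tilde Y_i$ has only weights below $x_i-\kappa$. Substitution into (\ref{recon}) proves the first assertion, and Proposition 1(a) gives the second. $\Box$

For diagonalizable $M$, the reduced equation of order $K$ thus sums all terms with $l>\nu-K$. That special case is implicit in the all-order results of \cite{Chiba,KM}. In general the reduced equation has to be ordered by $s(p)$, not by the power of $\varepsilon$.

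\section{Optimality of the exponent}

Proposition 2 would say little if the terms of top weight cancelled. Counting does not exclude this, because the $g_p$ of higher order are sums of products of complex denominators and cannot be chosen independently of each other. We shall construct perturbations whose principal equation degenerates to one with positive coefficients.

{\bf Proposition 3.}\ \ {\it Fix any $M$ and $d\ge2$. For all $(f,a)$ outside a countable union of proper algebraic subsets, no $U_j$ vanishes identically, and $\deg u^{(\nu)}\ge\rho\nu$ for infinitely many $\nu$. In particular, (\ref{limsup}) holds.}

The exceptional set has measure zero, both among complex and among real $(f,a)$.

{\bf Proof.}\ \ Each coefficient of the naive expansion is a polynomial in $a$ and the coefficients of $f$. It is therefore enough to show that the relevant coefficients are not identically zero. If $m=1$, take $f(u)=u$, which gives $U_j={\rm e}^{\varepsilon t}\Pi_ja$. Assume from now on that $m\ge2$, and number the eigenvalues as in Proposition 1(c).

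{\it Step 1: a family of perturbations.} Choose $b_j\in E_j$ with $e_j:=N^{m_j-1}b_j\ne0$. Choose linear forms $\psi_j=\psi_j\Pi_j$ with $\psi_j(e_j)=1$, and put $v_j:=\psi_jN^{m_j-1}$. Let $A_j$ and $B_j=\sum_{|q|=d}B_{j,q}\xi^q$ be homogeneous polynomials in $\xi=(\xi_0,\ldots,\xi_r)$ of degrees $d-1$ and $d$. With $\psi=(\psi_1,\ldots,\psi_r)$, set
\begin{equation}
f(u)=\sum_j\bigl[A_j(1,\psi(u))\,v_j(u)+B_j(1,\psi(u))\bigr]b_j,\qquad a=\sum_ja_jb_j.
\label{family}
\end{equation}
In Appendix A we prove that, for every critical $p\to i$,
\begin{equation}
N^{m_i-1}g_p\Bigl(\sum_j\xi_je_j\Bigr)=c_p(A,B)\,\xi_1^{p_1}\cdots\xi_r^{p_r}\,e_i,
\label{cp}
\end{equation}
where the polynomial $c_p$ has two properties:
\begin{itemize}
\item[(P1)] It vanishes when $B_i=0$.
\item[(P2)] Its part of degree one in $B$ is $\sum_{q\le p}\gamma_{p,q}(A)B_{i,q}$, and none of the polynomials $\gamma_{p,q}$ with $q\le p$, $|q|=d$, is identically zero.
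\end{itemize}
Fix $A$ so that these finitely many $\gamma_{p,q}(A)$ are all nonzero. By (\ref{cp}), the solution of the principal equation is $U_i=\xi_i(t)e_i$, where
\begin{equation}
\frac{d^{m_i}\xi_i}{dt^{m_i}}=\sum_{\substack{p\to i\\ s(p)=0}}\varepsilon^{k(p)}c_p\,\xi^p,\qquad
\xi_i=\chi_ia_i\frac{t^{m_i-1}}{(m_i-1)!}+O(t^{m_i}),\qquad \xi_0=1.
\label{scalar}
\end{equation}

{\it Step 2: two limits.} We shall twice rescale (\ref{scalar}) and pass to a limit. A rescaling multiplies each coefficient of $\varepsilon^\nu t^l$ in $\xi_i$ by a nonzero number. These coefficients also depend continuously on the coefficients and initial data of the equation. Hence a coefficient which is nonzero in the limit is nonzero for some member of the family (\ref{family}).

First replace $B_i$ by $\eta^{m_i}B_i$ and $a_i$ by $\eta^{m_i-1}a_i$, take $\eta t$ as the new time, and let $\eta\to0$. By (P1), each monomial of $c_p$ contains a coefficient of $B_i$. So the limit exists, and it is (\ref{scalar}) with $c_p$ replaced by $\sum_{q\le p}\gamma_{p,q}B_{i,q}$.

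Next take an integer $R$ larger than all entries of all critical resonances, and put $\omega_j:=R^j$. Two distinct critical resonances are incomparable, so they differ in some entry with $j\ge1$ and have different values of $p\cdot\omega$. Consider the pairs $(i,q)$, $|q|=d$, for which some critical $p\to i$ satisfies $p\ge q$. Let $p(i,q)$ be the one with least $p\cdot\omega$. Set
\begin{equation}
B_{i,q}=\frac{\sigma^{\omega_i-p(i,q)\cdot\omega}}{\gamma_{p(i,q),q}},\qquad a_i=\sigma^{\omega_i},\qquad \xi_i=\sigma^{\omega_i}\hat\xi_i,
\end{equation}
and $B_{i,q}=0$ for all other pairs. As $\sigma\to0$ we obtain
\begin{equation}
\frac{d^{m_i}\hat\xi_i}{dt^{m_i}}=\sum_q\varepsilon^{k(p(i,q))}\hat\xi^{\,p(i,q)},\qquad
\hat\xi_i=\chi_i\frac{t^{m_i-1}}{(m_i-1)!}+O(t^{m_i}),\qquad\hat\xi_0=1.
\label{positive}
\end{equation}
All coefficients of its solution are nonnegative, so no cancellation can occur.

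{\it Step 3: no $U_i$ vanishes.} We show $\hat\xi_i\ne0$ by induction on $i$. This is clear if $\chi_i=1$. Otherwise Proposition 1(c) gives a critical $p\to i$ with $p\cdot\omega<R^i$. For any $q\le p$ with $|q|=d$, we then have $p(i,q)\cdot\omega<R^i$. The corresponding term of (\ref{positive}) contains only $\hat\xi_j$ with $j<i$, so it is nonzero. Hence $\hat\xi_i\ne0$.

{\it Step 4: the case $\rho>(d-1)X$.} Take $\mathcal{C}$ from Proposition 1(d). For $i\in\mathcal{C}$, choose a critical $p\to i$ and $j\in\mathcal{C}$ with $p_j\ge1$, and then $q\le p$ with $|q|=d$ and $q_j\ge1$. The term $q$ in (\ref{positive}) is $\varepsilon\hat\xi_j$ times a nonzero series with nonnegative coefficients. If $\hat\xi_i$ were a polynomial in $\varepsilon$, then $\hat\xi_j$ would be a nonzero polynomial of smaller degree. Such a descent cannot continue forever within $\mathcal{C}$. Therefore, for generic $(f,a)$, the series $U_i$ contains infinitely many orders in $\varepsilon$. Its terms have $l=\rho\nu+x_i\ge\rho\nu$.

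{\it Step 5: the case $\rho=(d-1)X$.} Let $Z$ be the part of the naive expansion of weight $X$. By Step 3, $Z\ne0$ for generic $(f,a)$. Let $f_d$ be the part of $f$ of degree $d$. Since $X>0$, the part of weight $X$ of (\ref{system}) is
\begin{equation}
(\mathcal{D}_0-M)Z=\varepsilon f_d(Z),
\end{equation}
where $\mathcal{D}_0$ multiplies $t^l{\rm e}^{\mu t}$ by $\mu$. Suppose that $Z$ had a last nonzero term $\varepsilon^\nu Z_\nu(t)$. The coefficient of $\varepsilon^{d\nu+1}$ would give $f_d(Z_\nu(t))=0$ for all $t$. But $f_d$ vanishes only at the origin unless the resultant of its components is zero, which is a proper algebraic condition. So $Z$ generically contains infinitely many orders, and its terms have $l=\rho\nu+X$.

Together with the upper bound in Proposition 2, this proves (\ref{limsup}). $\Box$

\section{Comparison with the exact solution}

So far all series have been formal. Now let $\varepsilon>0$ and $\eta:=\varepsilon^{1/\rho}$, and let $W$ be the solution of the principal equation with $\varepsilon=1$. Since only resonances with $s(p)=0$ appear in it, $U_j(t)=\eta^{-x_j}W_j(\eta t)$. Let $Q$ be a common denominator of $\rho,x_1,\ldots,x_r$.

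{\bf Proposition 4.}\ \ {\it Let $M$ be real with ${\rm Re}\,\lambda_j=0$ for all $j$, and suppose that $W$ exists on $[0,T]$. Then there is a constant $C$ such that, for all small $\varepsilon>0$, the solution of (\ref{system}) exists for $0\le t\le T/\eta$ and satisfies}
\begin{equation}
\Bigl|u(t)-\sum_j\eta^{-x_j}{\rm e}^{\lambda_jt}W_j(\eta t)\Bigr|\le C\eta^{-X+1/Q}.
\label{error}
\end{equation}

{\bf Proof.}\ \ Put $\delta:=\rho-(d-1)X$. Complex conjugation induces a permutation $j\mapsto\bar j$ which preserves (\ref{LP}), so $x_{\bar j}=x_j$. Choose $j$ with $x_j=X$. Then $p=d\,\bm1_j+(d-1)\bm1_{\bar j}$ is a resonance of order two with $s(p)=2\delta-m_j$. Hence $\delta>0$, and so $\delta\ge1/Q$.

Fix $K\ge k_*$ with $(K+1)\delta\ge X+m+1$. Let $h^K$ and $g^K$ be the truncations of $h$ and $g$ after order $\varepsilon^K$, and put $\theta:=\varepsilon(1+|y|)^{d-1}$. The truncations satisfy (\ref{conj}) up to finitely many terms of order $k>K$ and degree at most $1+k(d-1)$. Moreover, $Dh^K=I+O(\theta)$. Thus, for small $\theta$, the substitution $u=h^K(y)$ turns (\ref{system}) into
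\begin{equation}
\dot y=My+g^K(y)+\mathcal{R},\qquad|\mathcal{R}|\le C\theta^{K+1}(1+|y|),\qquad y(0)=a+O(\varepsilon).
\end{equation}

Write $\Pi_jy=\eta^{-x_j}{\rm e}^{\lambda_jt}\hat Y_j(\tau)$ with $\tau=\eta t$. Consider the largest subinterval of $[0,T]$ starting at $0$ on which $|\hat Y-W|\le1$. There $1+|y|=O(\eta^{-X})$ and $\theta=O(\eta^\delta)$, so $\eta^{x_i-m_i}\mathcal{R}=O(\eta)$. Variation of constants gives
\begin{equation}
\hat Y_i(\tau)=\eta^{x_i}{\rm e}^{N\tau/\eta}\Pi_iy(0)
+\int_0^\tau\eta^{m_i-1}{\rm e}^{N(\tau-\tau')/\eta}\,\Pi_i
\Bigl[\sum_{\substack{p\to i\\ k(p)\le K}}\eta^{s(p)}g_p(\hat Y(\tau'))+O(\eta)\Bigr]d\tau'.
\end{equation}
On $E_i$ we have $\eta^{m_i-1}{\rm e}^{N\tau/\eta}=(N\tau)^{m_i-1}/(m_i-1)!+O(\eta)$. Each of the numbers $s(p)$ and $x_i-m_i+1$ is either zero or at least $1/Q$. Hence $\hat Y$ satisfies (\ref{pvolterra}) with $\varepsilon=1$, up to an error $O(\eta^{1/Q})$.

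Gronwall's inequality yields $|\hat Y-W|\le C\eta^{1/Q}$, so for small $\varepsilon$ the subinterval is all of $[0,T]$. Finally, $|u-y|\le C\theta(1+|y|)=O(\eta^{\delta-X})$, and (\ref{error}) follows. $\Box$

\section{Example: The stationary Swift--Hohenberg equation}

Consider the real equation
\begin{equation}
\Bigl(\frac{d^2}{dt^2}+1\Bigr)^2w=\varepsilon(\alpha w+\beta w^2).
\label{SH}
\end{equation}
Written as a first-order system, it has $\lambda_{1,2}=\pm{\rm i}$, $m_1=m_2=2$ and $d=2$. The resonances with target $1$ have $(p_1,p_2)=(j+1,j)$ and $k\ge\max(1,2j)$, and those with target $2$ are symmetric. For $\rho=2$ and $x_1=x_2=1$ we find $s(p)=2(k-j-1)\ge0$. These values are the least possible, because $\rho\ge m$ and $x_i\ge m_i-1$. The critical resonances are the linear one of first order and the cubic one of second order.

Let $z(t){\rm e}^{{\rm i}t}$ be the sum of the terms $\varepsilon^\nu t^{2\nu+1}{\rm e}^{{\rm i}t}$ in $w$. The top-weight parts of the harmonics $1$ and ${\rm e}^{2{\rm i}t}$ are $2\varepsilon\beta|z|^2$ and $\varepsilon\beta z^2/9$. The principal equation is therefore
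\begin{equation}
-4\ddot z=\varepsilon\alpha z+\frac{38}{9}\varepsilon^2\beta^2|z|^2z,\qquad z(0)=0,\quad\dot z(0)=c,
\end{equation}
where $c$ is the coefficient of $t{\rm e}^{{\rm i}t}$ in the unperturbed solution. The number $38/9$ is familiar from the amplitude equation of this model \cite{BK}. Iteration gives
\begin{equation}
z=ct-\frac{\alpha c}{24}\,\varepsilon t^3+\Bigl(\frac{\alpha^2c}{1920}-\frac{19}{360}\beta^2|c|^2c\Bigr)\varepsilon^2t^5+\cdots.
\label{SHseries}
\end{equation}

This can be checked against the naive expansion. The highest terms of $w^{(1)}$ in the harmonics $1$, ${\rm e}^{{\rm i}t}$ and ${\rm e}^{2{\rm i}t}$ are $2\beta|c|^2t^2$, $-\alpha ct^3/24$ and $\beta c^2t^2/9$. The forcing $\alpha w^{(1)}+2\beta w^{(0)}w^{(1)}$ thus contains $(-\alpha^2c/24+38\beta^2|c|^2c/9)\,t^3{\rm e}^{{\rm i}t}$. Integrating the amplitude twice and dividing by $-4$ gives the last displayed term of (\ref{SHseries}).

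The quadratic term of (\ref{SH}) is nonresonant, so the first-order reduced equation does not contain $\beta$. For $\beta c\ne0$ it gives the wrong coefficient of $\varepsilon^2t^5$, the most divergent term of second order. The theorem of \cite{Iwasa} therefore does not extend to Jordan blocks as it stands. By Proposition 4, the missing term affects the exact solution at leading order when $t\sim\varepsilon^{-1/2}$.

Solving (\ref{LP}) for some other spectra gives the following exponents.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
Linear part & $\rho$\\
\hline
diagonalizable & $1$\\
nilpotent & $d(m-1)+1$\\
a single nonzero eigenvalue & $\max\{m,(d-1)(m-1)\}$\\
eigenvalues $\pm{\rm i}$, $m_1=m_2=m$, $d$ odd & $d(m-1)+1$\\
eigenvalues $\pm{\rm i}$, $m_1=m_2=m\ge2$, $d$ even & $(d-1)(m-1)+m/2$\\
eigenvalues ${\rm i},3{\rm i}$, $m_1=m_2=2$, $d=3$ & $10/3$\\
\hline
\end{tabular}
\end{center}
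In the last line the decisive inequalities are $x_1\ge1$, $x_2\ge3x_1+2-\rho$ and $\rho\ge2x_2$. They give $x=(1,5/3)$, which shows that the weights cannot in general be read off from the unperturbed solution.

\section{Concluding remarks}

We have determined the most divergent secular terms of (\ref{system}) with no assumption on the Jordan structure or the resonances of $M$. They are summed by the critical resonances of the reduced equation, and the remaining resonances supply the lower layers in the order given by $s(p)$. The first-order rule of \cite{Iwasa} is the case $m=1$, in which the critical resonances are exactly those of first order.

Propositions 2 and 4 hold for every $f$ and $a$, whereas optimality is a generic statement. For a special perturbation the terms of top weight may vanish or terminate, and the true growth may be slower. We have not determined the exponent for every such exceptional $f$. Partial differential equations are also outside the present proof, since the finiteness of the principal equation rests on $M$ having finitely many eigenvalues.

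\appendix
\section{The calculation of $c_p$ in Eq. (\ref{cp})}

Let $m\ge2$, let $f$ be given by (\ref{family}), and fix a critical resonance $p\to i$. It is minimal by Proposition 1(a). The sign $\equiv$ denotes equality of power series in $\xi_0,\ldots,\xi_r$ modulo the ideal spanned by the monomials which do not divide $\xi^p$. Put
\begin{equation}
H_{p'}:=h_{p'}\Bigl(\sum_je_j\Bigr),\quad
G:=g_p\Bigl(\sum_je_j\Bigr),\quad
H:=\sum_{p'\le p,\ p'\ne p}H_{p'}\xi^{p'},\quad
\mathcal{D}:=\sum_{j\ge1}\lambda_j\xi_j\partial_{\xi_j},
\end{equation}
and $L:=(\xi_0,\psi_1(H),\ldots,\psi_r(H))$.

In (\ref{conj}), substitute $\varepsilon=\xi_0^{d-1}$ and $y=\sum_j\xi_je_j/\xi_0$, and multiply by $\xi_0$. A term of index $p'$ becomes a multiple of $\xi^{p'}$. Since $Me_j=\lambda_je_j$, the derivative along $My$ acts as $\mathcal{D}$. If $p'\to i'$, the product $Dh_{p''}\,g_{p'}$ has index $p'+p''-\bm1_{i'}\ge p'$. By minimality of $p$, the only such product which survives is $G\xi^p$. We obtain
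\begin{equation}
(\mathcal{D}-M)H+\bigl[G+(\lambda_i-M)H_p\bigr]\xi^p\equiv\sum_j\bigl[A_j(L)v_j(H)+B_j(L)\bigr]b_j.
\label{A1}
\end{equation}
No index strictly below $p$ is a resonance. Hence (\ref{A1}) determines $H$ recursively from its linear part $\sum_{p_j\ge1}\xi_je_j$, as a polynomial in the coefficients of $A$ and $B$.

Apply $N^{m_i-1}\Pi_i$ to the coefficient of $\xi^p$. This annihilates $(\lambda_i-M)H_p$ and shows that $N^{m_i-1}G=c_pe_i$ for a polynomial $c_p(A,B)$, which proves (\ref{cp}). Next apply $v_i$ to (\ref{A1}), using $v_iM=\lambda_iv_i$ and $v_i(b_j)=\delta_{ij}$. With $V:=v_i(H)$,
\begin{equation}
\bigl(\mathcal{D}-\lambda_i-A_i(L)\bigr)V+c_p\,\xi^p\equiv B_i(L).
\label{A2}
\end{equation}
The polynomial $V$ has no linear term. If $m_i\ge2$, this is because $v_i(e_i)=0$. If $m_i=1$, it is because $p_i=0$ by Proposition 1(b). For given $L$, Eq.~(\ref{A2}) therefore determines $V$ and $c_p$ recursively as linear functions of $B_i(L)$. This proves (P1). It also shows that the part of $c_p$ of degree one in $B$ is found from (\ref{A2}) with $L$ evaluated at $B=0$.

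At $B=0$, the $E_j$ component of (\ref{A1}) is, for given $L$, a homogeneous linear recursion for $\Pi_jH$ which starts from a multiple of $\xi_j$. Thus $\xi_j$ divides $L_j$, and $L^q\equiv0$ unless $q\le p$. So only the $B_{i,q}$ with $q\le p$ contribute to the linear part.

It remains to find, for $q\le p$, one $A$ with $\gamma_{p,q}(A)\ne0$. Take
\begin{equation}
A_i=-\mathcal{D}\Theta,\qquad\Theta:=(\xi_0+\cdots+\xi_r)^{d-1},\qquad A_j=0\quad(j\ne i).
\end{equation}
At $B=0$ we have $V=0$, so the right-hand side of (\ref{A1}) vanishes and $L\equiv\xi$. Insert $L=\xi$ and $B_i=\xi^q$ into (\ref{A2}) and multiply by ${\rm e}^\Theta$:
\begin{equation}
(\mathcal{D}-\lambda_i)\bigl({\rm e}^\Theta V\bigr)+\gamma_{p,q}\,\xi^p\equiv{\rm e}^\Theta\xi^q.
\end{equation}
The first term contains no $\xi^p$, because $p\cdot\lambda=\lambda_i$. Hence $\gamma_{p,q}$ is the coefficient of $\xi^{p-q}$ in ${\rm e}^\Theta$. With $k=k(p)$ we have $|p-q|=(k-1)(d-1)$, and so
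\begin{equation}
\gamma_{p,q}=\frac{[(k-1)(d-1)]!}{(k-1)!\,\prod_{j=0}^r(p_j-q_j)!}>0.
\end{equation}
This proves (P2).

\end{document}
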